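\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheoremstyle{Normal}{}{}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{Normal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{A Short Proof of Non-Explosivity for Stochastic Reaction Networks With Content-Dependent Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When a stochastic reaction network runs inside compartments that divide at a rate set by their contents, molecules and compartments can drive each other's growth. Anderson, Howells, and Rojas La Luz proved that this feedback cannot cause an explosion if the network has a linear Lyapunov function, whatever the distribution of the contents of incoming compartments. We give a short proof of their theorem that uses only the Markov property at the first jump. It consists of one drift estimate and one inequality at the point where a function is largest, and it treats all inflow distributions at once. We then use the theorem to give brief proofs of their explosion threshold for an enzyme model, including the critical case that they left as a conjecture, and of their condition for positive recurrence.
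\end{abstract}

\section{Introduction}

A chemical reaction network (CRN) in a well-mixed volume is commonly modeled by a continuous-time Markov chain that counts the molecules of each species. In living systems the volume is often divided into cells or vesicles, which themselves appear, vanish, split, and merge. Duso and Zechner \cite{DZ} proposed a class of Markov chains describing both levels together. Anderson and Howells \cite{AH} analyzed the case where the compartment rates ignore the contents, and found that the full model is then explosive exactly when its chemistry is.

Anderson, Howells, and Rojas La Luz \cite{AHR} let each compartment split at a rate proportional to its count of one species. Their main result on explosion, \cite[Theorem 3.1]{AHR}, which originates in the thesis \cite{Howells}, says that a linear Lyapunov function for the chemistry makes the compartment model non-explosive. Nothing is assumed about the law $\mu$ of the contents of a new compartment, and this generality accounts for most of their proof. When $\mu$ has a finite mean, they apply the Foster--Lyapunov criterion of \cite{MT}. When it does not, their Lyapunov function has infinite drift, so they truncate the process at successive inflows, couple it to a process without inflow, and argue by induction. One could replace this second stage by Li's theorem that bounded perturbations of a rate matrix preserve non-explosivity \cite{Li}. That moves the work into the proof of Li's theorem, which expands the minimal transition function in a series, and the Foster--Lyapunov criterion is still needed.

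In this paper we prove the theorem directly (Theorem \ref{thm:main}). We use neither of those general results, and there are no cases, auxiliary processes, or induction. Let $u$ be the Laplace transform of the explosion time, viewed as a function of the initial state, and let $V$ be the Lyapunov function of \cite{AHR}. We evaluate the generator on $u$ at a state where $u-\varepsilon V$ is largest. The inflow then acts only on the bounded function $u$, so the tail of $\mu$ never enters.

The ingredients are classical. The equation satisfied by $u$ is the one in the explosion criterion of Feller and Reuter \cite{Reuter}; see \cite{Chen} for its history. Subtracting a small multiple of a Lyapunov function is the maximum principle proof of Khas'minskii's test, which Huang \cite{Huang} carried out for weighted graphs, along with stability results for changes of bounded rate. Our contribution is to compare $u$ with $V$ along the non-inflow transitions only, so that a single inequality does the work of both stages of the earlier proof.

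Section \ref{sec:models} defines the model. Section \ref{sec:main} contains the whole proof of the main theorem, and the later sections are applications of it. In Section \ref{sec:enzyme} we recover the explosion threshold of \cite[Proposition 3.12]{AHR} and settle its critical case, \cite[Conjecture 3.14]{AHR}. In Section \ref{sec:recurrence} we recover the positive recurrence theorem \cite[Theorem 4.1]{AHR}. Appendix \ref{sec:appendix} proves two standard facts that are needed only for these applications. For background on Markov chains we refer to \cite{Norris}.

\section{Mathematical Models}\label{sec:models}

\subsection{Stochastic Reaction Networks}

A CRN with $d$ species is a finite set of reactions $\nu\to\nu'$, where $\nu,\nu'\in\ZZ_{\ge0}^d$ are distinct. Under mass-action kinetics, the reaction $\nu\to\nu'$ moves the vector $x\in\ZZ_{\ge0}^d$ of molecular counts to $x+\nu'-\nu$ at rate $\lambda_{\nu\to\nu'}(x)=\kappa_{\nu\to\nu'}\prod_j\binom{x_j}{\nu_j}$, with $\kappa_{\nu\to\nu'}\ge0$. We call this chain the \emph{chemistry}. Its generator is
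\[
\cA f(x)=\sum_{\nu\to\nu'}\lambda_{\nu\to\nu'}(x)\big(f(x+\nu'-\nu)-f(x)\big).
\]

\subsection{Compartments With Content-Dependent Fragmentation}

Fix a chemistry and one of its species $S$, and write $S(x)$ for the corresponding coordinate of $x$. A state of the compartment model is a finitely supported function $n:\ZZ_{\ge0}^d\to\ZZ_{\ge0}$, where $n_x$ counts the compartments with contents $x$. Let $\cN$ be the countable set of these states. The \emph{coarse-grained model} $N$ of \cite{AHR} is the Markov chain on $\cN$ with the following transitions, where $\kappa_I,\kappa_E,\kappa_F,\kappa_C\ge0$.
\begin{itemize}
\item \emph{Internal chemistry.} The contents of each compartment react according to $\cA$.
\item \emph{Inflow.} At rate $\kappa_I$ a compartment is added, with contents drawn from a probability distribution $\mu$.
\item \emph{Exit.} Each compartment is deleted, together with its contents, at rate $\kappa_E$.
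\item \emph{Fragmentation.} A compartment with contents $x$ splits at rate $\kappa_FS(x)$ into two with contents $y$ and $x-y$. Here $y$ is drawn from a given probability distribution $\psi(x,\cdot)$ on $\{y:0\le y\le x\}$.
\item \emph{Coagulation.} Each unordered pair of compartments merges at rate $\kappa_C$, and their contents are added.
\end{itemize}
Let $q(n,m)$ be the rate from $n$ to $m\neq n$. Only finitely many transitions out of $n$ are not inflows, so the total rate $q(n)=\sum_mq(n,m)$ is finite. The generator of $N$ is
\begin{equation}\label{eq:generator}
\cL g(n)=\sum_mq(n,m)\big(g(m)-g(n)\big)=\cL_0g(n)+\kappa_I\sum_x\mu(x)\big(g(n+e_x)-g(n)\big),
\end{equation}
where $e_x$ is the state consisting of one compartment with contents $x$, and $\cL_0g(n)$ is the finite sum over the transitions other than inflow.

Let $J_k$ be the time of the $k$th jump, with $J_k=\infty$ if there is none, and let $\zeta=\lim_kJ_k$. The chain is \emph{explosive} if $\PP_n(\zeta<\infty)>0$ for some initial state $n$.

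\section{Non-Explosivity of Compartment Models}

\subsection{Non-explosive Chemistry}\label{sec:main}

The following is \cite[Theorem 3.1]{AHR}. The rate constants, $\mu$, and $\psi$ are arbitrary.

\begin{theorem}\label{thm:main}
Let $f(x)=w\cdot x$ with $w\in\RR_{>0}^d$, and suppose there are $b,c>0$ such that $\cA f(x)\le cf(x)+b$ for all $x\in\ZZ_{\ge0}^d$. Then the coarse-grained model $N$ is not explosive.
\end{theorem}

\begin{proof}
Let $V(n)=\sum_xn_x(1+f(x))$. A bound on $V$ bounds the number of compartments and the contents of each, so $V$ has finite sublevel sets. Since $f$ is linear, a fragmentation raises $V$ by exactly one, while exits and coagulations lower it. Hence
\begin{equation}\label{eq:drift}
\cL_0V(n)\le\sum_xn_x\big(\cA f(x)+\kappa_FS(x)\big)\le aV(n),\qquad\text{where }a=b+c+\kappa_F/w_S>0.
\end{equation}

Let $u(n)=\EE_n[e^{-a\zeta}]$ and $M=\sup_nu(n)\le1$. We must show that $M=0$. Conditioning on the first jump gives $u(n)=\sum_mq(n,m)u(m)/(a+q(n))$, that is, $\cL u=au$.

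Fix $\varepsilon>0$. As $u$ is bounded and $V$ has finite sublevel sets, $u-\varepsilon V$ attains its maximum $h_\varepsilon$ at some state $n$. No jump from $n$ increases $u-\varepsilon V$, so $\cL_0u(n)\le\varepsilon\cL_0V(n)$. An inflow increases $u$ by at most $M-u(n)\le M-h_\varepsilon$. By \eqref{eq:generator} and \eqref{eq:drift},
\[
au(n)=\cL u(n)\le\varepsilon aV(n)+\kappa_I(M-h_\varepsilon),
\qquad\text{that is,}\qquad
ah_\varepsilon\le\kappa_I(M-h_\varepsilon).
\]
Since $u(m)-\varepsilon V(m)\le h_\varepsilon\le M$ for every state $m$, we have $h_\varepsilon\to M$ as $\varepsilon\to0$. Therefore $aM\le0$.
\end{proof}

\begin{remark}\label{rmk:general}
The model enters only through the first paragraph of the proof. The rest applies to any chain on a countable set, with finite total rates, whose transitions fall into two groups. The first group must satisfy $\cL_0V\le aV$ for some $a>0$ and some $V\ge0$ with finite sublevel sets. The second must have bounded total rate, and may be empty.\hfill$\triangle$
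\end{remark}

\subsection{Explosive Chemistry}\label{sec:enzyme}

Fragmentation can also prevent an explosion, as the following model from \cite[Example 3.11]{AHR} shows.

\begin{example}\label{ex:enzyme}
Let $\alpha>0$ and $p\in(0,1)$. Take $\kappa_F=1$, $\kappa_I=\kappa_E=\kappa_C=0$, and the chemistry
\[
0\xrightarrow{\ 1\ }S,\qquad\qquad E+2S\xrightarrow{\ 2\alpha\ }E+3S.
\]
Thus a compartment with $e$ enzymes $E$ and $s$ molecules of $S$ gains an $S$ at rate $\alpha es(s-1)+1$ and splits at rate $s$. We make two assumptions on $\psi$.
\begin{enumerate}
\item[(i)] For each $e\ge2$ there is a $\delta_e>0$ such that, for every $s$, both daughters of a compartment $(e,s)$ receive an enzyme with probability at least $\delta_e$.
\item[(ii)] When a compartment $(1,s)$ splits, the number $B_s$ of $S$ molecules that stay with the enzyme is binomial with parameters $s$ and $p$.\hfill$\triangle$
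\end{enumerate}
\end{example}

With an enzyme present, this chemistry is a pure birth process with quadratic rates, so it explodes. For the compartment model, the cases $p>e^{-\alpha}$ and $p<e^{-\alpha}$ below are \cite[Proposition 3.12]{AHR}, and the case $p=e^{-\alpha}$ is \cite[Conjecture 3.14]{AHR}. As in that paper, we follow the compartments that hold enzymes. We use test functions that are integrals of $(1-t)^s$, because binomial thinning acts on them by a change of variable:
\begin{equation}\label{eq:thinning}
\EE\big[(1-t)^{B_s}\big]=(1-pt)^s.
\end{equation}

\begin{prop}\label{prop:enzyme}
The coarse-grained model $N$ of Example \ref{ex:enzyme} is explosive if and only if $\log(1/p)<\alpha$.
\end{prop}

\begin{proof}
In a compartment with exactly one enzyme, followed through its fragmentations, the count of $S$ is a Markov chain $X$ with generator
\[
\cG\varphi(s)=(\alpha s(s-1)+1)\big(\varphi(s+1)-\varphi(s)\big)+s\big(\EE[\varphi(B_s)]-\varphi(s)\big).
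\]

\medskip
\noindent\textbf{Step 1 (Explosivity for $\log(1/p)<\alpha$).}
Choose $\beta\in(0,1)$ so small that $p^{-\beta}-1-\alpha\beta<0$. The beta integral $\varphi(s)=\int_0^1(1-t)^st^{\beta-1}\,dt$ satisfies $\varphi(s+1)=\varphi(s)(s+1)/(s+1+\beta)$ and $\varphi(s)\sim\Gamma(\beta)s^{-\beta}$. By \eqref{eq:thinning}, $\EE[\varphi(B_s)]\le p^{-\beta}\varphi(s)$. Therefore
\[
\cG\varphi(s)\le\varphi(s)\left(s(p^{-\beta}-1)-\beta\,\frac{\alpha s(s-1)+1}{s+1+\beta}\right)
\sim\Gamma(\beta)(p^{-\beta}-1-\alpha\beta)s^{1-\beta}\longrightarrow-\infty.
\]
By Lemma \ref{lem:explode}, $X$ is explosive. Every jump of $X$ is a jump of $N$, so $N$ is explosive.

\medskip
\noindent\textbf{Step 2 (Non-explosivity for $\log(1/p)\ge\alpha$).}
Let $H(s)=\sum_{j=1}^s1/j=\int_0^1(1-(1-t)^s)\,dt/t$. By \eqref{eq:thinning},
\[
H(s)-\EE[H(B_s)]=\int_p^1\frac{1-(1-t)^s}{t}\,dt\ge\alpha\big(1-(1-p)^s\big).
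\]
It follows that $\cG H(s)\le1+\alpha s(1-p)^s$, which is bounded.

The compartments that contain enzymes form a Markov chain $N^+$ of their own. The total number $k$ of enzymes is conserved, so $N^+$ has at most $k$ compartments. On its state space the function $V(n)=1+\sum_{e\ge1}\sum_sn_{(e,s)}3^eH(s)$ therefore has finite sublevel sets. A compartment $(1,s)$ contributes $3\cG H(s)$ to the drift of $V$. For $e\ge2$, the splitting of a compartment $(e,s)$ never raises $V$, and it lowers $V$ by at least $(3^e-2\cdot3^{e-1})H(s)$ if both daughters receive an enzyme. Such a compartment thus contributes at most
\[
3^e\big(\alpha es+1-\delta_e\,sH(s)/3\big),
\]
which is bounded above in $s$ because $H(s)\to\infty$. So the drift of $V$ is at most a constant $a>0$, and hence at most $aV$. By Remark \ref{rmk:general}, $N^+$ is not explosive.

On a bounded time interval, then, $N^+$ visits finitely many states, so its compartments split at a bounded rate and shed finitely many enzyme-free daughters. Each of these, and each enzyme-free compartment present initially, starts an independent copy of the compartment model with chemistry $0\to S$. These copies do not explode, by Theorem \ref{thm:main} with $f(s)=s$. Hence $N$ makes finitely many jumps in the interval.
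\end{proof}

\section{Positive Recurrence of Compartment Models}\label{sec:recurrence}

The next result is \cite[Theorem 4.1]{AHR}, and we keep the Lyapunov function used there. In place of an appeal to Foster's criterion, we add a bounded correction that makes the drift negative at every state other than the state $\varnothing$ with no compartments. As usual, an absorbing state counts as positive recurrent.

\begin{theorem}\label{thm:recurrence}
Let $f(x)=w\cdot x$ with $w\in\RR_{>0}^d$, and suppose that $\sup_x\cA f(x)<\infty$, that $\mu$ has a finite mean, and that $\kappa_C,\kappa_E>0$. Then $\varnothing$ and all states reachable from it are positive recurrent for $N$. Every other state is transient, and from it $N$ reaches the positive recurrent states in finite expected time.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $N$ is not explosive. Put $b=\sup_x\cA f(x)$, $\bar f=\sum_x\mu(x)f(x)<\infty$, $C(n)=\sum_xn_x$, and $F(n)=\sum_xn_xf(x)$. Then
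\[
\cL C\le\kappa_I+\frac{\kappa_F}{w_S}F-\kappa_C\binom C2,\qquad\qquad
\cL F\le\kappa_I\bar f+bC-\kappa_EF.
\]
With $\gamma=(1+\kappa_F/w_S)/\kappa_E$, the function $U=C+\gamma F$ satisfies $\cL U\le\kappa_I(1+\gamma\bar f)+\gamma bC-\kappa_C\binom C2-F$. So $\cL U\le-1$ outside a finite set.

Let $\tau$ be the hitting time of $\varnothing$, and let $g(n)=\EE_n[e^{-\tau}]$. Exits alone can empty the system, so $g>0$ everywhere, and conditioning on the first jump gives $\cL g=g$ away from $\varnothing$. Hence, for a large enough constant $R$, the function $W=U+R(1-g)\ge0$ satisfies $\cL W=\cL U-Rg\le-1$ at every $n\ne\varnothing$. Lemma \ref{lem:hitting} now gives
\[
\EE_n[\tau]\le U(n)+R\qquad\text{for all }n\in\cN.
\]
If $\kappa_I=0$, then $\varnothing$ is absorbing. Otherwise its mean return time is at most $\kappa_I^{-1}+1+\gamma\bar f+R$. In both cases $\varnothing$ is positive recurrent. The states reachable from $\varnothing$ form its communicating class, so they are positive recurrent too. From any other state the chain hits $\varnothing$ in finite expected time and cannot come back.
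\end{proof}

\appendix
\section{Two results related to Lyapunov functions}\label{sec:appendix}

Both lemmas are standard, and neither is used in the proof of Theorem \ref{thm:main}. Throughout, $X$ is a Markov chain on a countable set with finite total rates, generator $\cG$, jump times $J_k$, and explosion time $\zeta$. The first lemma is a form of the explosion criterion stated in \cite{Chen}, and the truncation in its proof is the one used in \cite[Theorem 2.2]{Huang}.

\begin{lemma}\label{lem:explode}
Suppose $X$ has state space $\ZZ_{\ge0}$ and no absorbing states. If $\varphi$ is positive and strictly decreasing, and $\cG\varphi(s)\le-1$ for all $s$ greater than some $r\in\ZZ_{\ge0}$, then $X$ is explosive.
\end{lemma}

\begin{proof}
Let $v=\max(\varphi(r)-\varphi,0)$ and $\theta=1/\varphi(r)$, so that $0\le\theta v\le1$. For $s\le r$ we have $\cG v(s)\ge0=\theta v(s)$, and for $s>r$ we have $\cG v(s)\ge-\cG\varphi(s)\ge1\ge\theta v(s)$. The inequality $\cG v\ge\theta v$ rearranges to $v(s)\le\EE_s[e^{-\theta J_1}v(X(J_1))]$. Iterating gives $\theta v(s)\le\EE_s[e^{-\theta J_k}]$ for every $k$. Thus $\EE_s[e^{-\theta\zeta}]\ge\theta v(s)>0$ for $s>r$.
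\end{proof}

The second lemma is the usual bound on a mean hitting time; compare \cite[Section 3.3]{Norris}.

\begin{lemma}\label{lem:hitting}
Suppose $X$ is not explosive, and let $\tau$ be the hitting time of a state $z$. If $W\ge0$ and $\cG W(x)\le-1$ for all $x\ne z$, then $\EE_x[\tau]\le W(x)$ for all $x$.
\end{lemma}

\begin{proof}
For $x\ne z$ the hypothesis rearranges to $W(x)\ge\EE_x[J_1+W(X(J_1))]$. Iterating until $z$ is hit gives $W(x)\ge\EE_x[\min(J_k,\tau)]$ for every $k$. Since $J_k\to\infty$, the claim follows by monotone convergence.
\end{proof}

\end{document}
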